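\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\QC}{Q_{CSD}}
\newcommand{\Ric}{\operatorname{Ric}}
\begin{document}
\title{Energy of Static Black Holes with Conformal Scalar,\\ Electric and Magnetic Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the total Tolman and M\o ller energy $E$ of static, asymptotically flat solutions of the Einstein--Maxwell conformal scalar equations, with any number of horizons and no assumed spatial symmetry. We prove that $E\ge\QC=\sqrt{q_s^2+q_e^2+q_m^2}$. When the scalar field is not zero, equality holds only for the conformal scalar dyon (CSD) black hole, and under stated regularity conditions equality is forced if there is a single horizon. For $q_s\neq0$, every larger value of $E$ is attained by an explicit solution with two black holes and no strut.

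PACS: 04.20.-q; 04.70.-s
\end{abstract}

\section{Introduction}

The energy of a gravitating system can be written as a surface integral by means of an energy-momentum complex, such as those of Tolman and M\o ller \cite{TM}. Virbhadra and Parikh \cite{VP} found the conformal scalar dyon (CSD) black hole, which adds a magnetic charge to the solutions of \cite{BBM,Bek}. Radinschi \cite{Rad} showed that both complexes give it the total energy
\begin{equation}
E=\QC\equiv\sqrt{q_s^2+q_e^2+q_m^2},\label{EQ}
\end{equation}
where $q_s$, $q_e$ and $q_m$ are the scalar, electric and magnetic charges. Such calculations have been made for all spherically symmetric metrics \cite{VX}. They do not tell us whether (\ref{EQ}) is a law of the theory or a property of one solution.

The usual energy theorems do not answer this question. The conformal scalar field violates the dominant energy condition, and it diverges on the CSD horizon. Also, the Einstein equations degenerate where the normalized field $\phi$ satisfies $\phi^2=1$. Tod \cite{Tod} obtained positivity of the total energy when $\phi^2<1$ everywhere, which excludes the CSD black hole.

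More is known without the electromagnetic field. The spherical hairy black hole is unique \cite{XZ}. Zannias \cite{Zan} excluded bounded hair on a single non-degenerate horizon, and suggested that the spherical solution is the only static black hole with hair. Tomikawa, Shiromizu and Izumi \cite{TSI} (see also \cite{STIS}) proved uniqueness of the region outside the surface $\phi^2=1$, provided that $\phi$ has one sign on this surface and that no horizon lies outside it. They left open the interior region and the cases excluded by these two conditions.

In this paper we determine which total energies are possible for static black holes with given charges and $q_s\ne0$, and we find when (\ref{EQ}) holds. We set $G=c=1$ and take the signature $(-,+,+,+)$. Latin indices refer to space-time and Greek indices to space.

\section{Energy in the Tolman and M\o ller prescriptions}

We write $\phi=\sqrt{4\pi/3}\,\psi$, where $\psi$ is the scalar field of \cite{Rad}. The field equations are $\Box\phi=0$, $dF=d{*F}=0$ and
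\begin{equation}
(1-\phi^2)R_{ik}=4\phi_{,i}\phi_{,k}-g_{ik}\phi_{,l}\phi^{,l}-2\phi\phi_{;ik}
+2F_{il}F_k{}^{l}-\tfrac12g_{ik}F_{lm}F^{lm}.\label{Ein}
\end{equation}
The CSD black hole has $\phi=q_s/(r-\QC)$, electric and magnetic potentials $q_e/r$ and $q_m/r$, and
\begin{equation}
ds^2=-\Big(1-\frac{\QC}r\Big)^2dt^2+\Big(1-\frac{\QC}r\Big)^{-2}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2).\label{CSD}
\end{equation}

By a \emph{static solution} we mean a solution on $\mathbb R\times\Sigma$ with line element
\begin{equation}
ds^2=-N^2dt^2+h_{\alpha\beta}dx^\alpha dx^\beta\label{stat}
\end{equation}
which satisfies the following conditions.
\begin{itemize}
\item[(i)] $\Sigma$ is a connected, oriented three-manifold without boundary. The fields $N>0$, $h$, $\phi$, $F$ are smooth and independent of $t$. The electric and magnetic potentials $A_e$, $A_m$ exist globally, as they always do if $\Sigma$ is simply connected.
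\item[(ii)] $\Sigma$ has an end $\Sigma_\infty=\{r>r_0\}\subset\mathbb R^3$ in which $h_{\alpha\beta}=\delta_{\alpha\beta}+O(r^{-1})$ and
\[
(1-N,\ \phi,\ A_e,\ A_m)=(M,\ q_s,\ q_e,\ q_m)/r+O(r^{-2}).
\]
Each differentiation improves the error terms by one power of $r$.
\item[(iii)] For every $\epsilon>0$ the set $\{N\ge\epsilon\}\setminus\Sigma_\infty$ is compact.
\end{itemize}
The horizons are not part of $\Sigma$, and (iii) says only that $N\to0$ as they are approached. It does not restrict their number or topology, or the behavior of $\phi$ and $F$ near them.

For (\ref{stat}) the Tolman and M\o ller superpotentials are
\begin{equation}
U_0{}^{0\alpha}=-\frac N{2\sqrt{|h|}}\,\partial_\beta\big(|h|h^{\alpha\beta}\big),\qquad
\chi_0{}^{0\alpha}=2\sqrt{|h|}\,h^{\alpha\beta}\partial_\beta N,\label{super}
\end{equation}
where $|h|=\det h_{\alpha\beta}$. The energy within a closed surface is $1/8\pi$ times the flux of the superpotential. As $r\to\infty$, the M\o ller energy tends to $M$ and the Tolman energy tends to the ADM integral. The latter equals $-\lim(8\pi)^{-1}\oint G_{\alpha\beta}x^\alpha n^\beta dS$, where $G_{\alpha\beta}$ is the Einstein tensor of $h$ \cite{MT}. From (\ref{Ein}) we have $R_{ik}=O(r^{-4})$, so that $G_{\alpha\beta}=-M\partial_\alpha\partial_\beta r^{-1}+O(r^{-4})$. Thus, as in vacuum \cite{Beig}, both prescriptions give
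\begin{equation}
E=M.
\end{equation}

\section{Energy bound for static black holes}

We shall use the maximum principle \cite{GT} and unique continuation \cite{Aro}. The latter states that a solution of a linear second-order elliptic equation with smooth coefficients, on a connected manifold, is zero if it vanishes on an open set.

Let $D$ be the derivative of $h$, and put $LZ=D\cdot(N^{-1}DZ)$. Maxwell's equations are $LA_e=LA_m=0$, and $R_{0\alpha}=0$ gives $dA_e\wedge dA_m=0$. Near a point where $dA_e\neq0$, the potential $A_m$ is therefore a function of $A_e$, and $LA_m=0$ makes this function affine. By unique continuation and (ii), the two potentials are linearly dependent on $\Sigma$. After a duality rotation we have a single potential
\[
A=Q/r+O(r^{-2}),\qquad Q=\sqrt{q_e^2+q_m^2}.
\]

The matter equations and the $00$ component of (\ref{Ein}) become
\begin{gather}
D\cdot(ND\phi)=0,\qquad LA=0,\label{mat}\\
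D\cdot\big[(1\mp\phi)\,D\big((1\pm\phi)N\big)\big]=N^{-1}|DA|^2.\label{lapse}
\end{gather}
For $A=0$, (\ref{lapse}) is the identity used in \cite{TSI}. We introduce
\begin{equation}
f=(1-\phi^2)N^2,\qquad P=1+A^2-f,\qquad \gamma=(1-\phi^2)^2N^2h .
\end{equation}
The sum of the two equations (\ref{lapse}) is $Lf=2N^{-1}|DA|^2$. Hence
\begin{equation}
LP=0\ \text{ on }\Sigma,\qquad P=2M/r+O(r^{-2}).
\end{equation}
The point of this equation is that $L$ remains elliptic where $\phi^2=1$.

Where $f\ne0$, the metric $(1-\phi^2)g=-f\,dt^2+\gamma/f$ solves the Einstein--Maxwell equations with a minimally coupled scalar field \cite{Bek}. Its static reduction has the same form for both signs of $f$. The equations for $f$ and $A$ say that $(f,A)$ is a $\gamma$-harmonic map into the metric $(df^2-4f\,dA^2)/f^2$, and the remaining Einstein equations are
\begin{equation}
\Ric(\gamma)=\frac{df^2-4f\,dA^2}{2f^2}+\frac{6\,d\phi^2}{(1-\phi^2)^2}.\label{ric}
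\end{equation}
The set $f\neq0$ is dense, by unique continuation for $\phi\mp1$.

Suppose now that $LZ=0$, that $Z\ge-N^2$, and that $Z$ has a non-negative limit at infinity. By (iii), the set $\{Z\le-\epsilon^2\}$ is compact for every $\epsilon>0$. The maximum principle then gives $Z>0$ or $Z\equiv0$. We apply this to
\begin{equation}
Y_\pm=(1\mp A)^2-f=P\mp2A
\end{equation}
and to $(1-c^2)\Lambda$, where from now on $c\in(-1,1)$ is a parameter and
\begin{equation}
\Lambda=\frac{(1-cA)^2-c^2f}{1-c^2}=1+\frac{c^2P-2cA}{1-c^2}.\label{Lam}
\end{equation}
Since $f\le N^2$, we obtain $Y_\pm\ge0$ and $\Lambda>0$ on all of $\Sigma$. For $\phi=0$, the functions $Y_\pm$ were used by Ruback and Chru\'sciel \cite{RC}, and they give $M\ge Q$.

Let $\Omega$ be the component of $\{\phi^2<1\}$ which contains the region of large $r$. On $\Omega$ the functions $1\mp A$ cannot vanish, because $Y_\pm\ge0$ and $f>0$. They are therefore positive, and $|A|+\sqrt f\le1$. With $p_\pm=A\pm\sqrt f$ we get
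\begin{equation}
\Lambda=\frac{(1-cp_+)(1-cp_-)}{1-c^2}\ge\frac{1-|c|}{1+|c|}\qquad\text{on }\Omega.\label{Llow}
\end{equation}

Next we use the Harrison transformation \cite{Har}, which was adapted to this theory in \cite{Ast}:
\begin{equation}
N'=\frac N\Lambda,\qquad h'=\Lambda^2h,\qquad\phi'=\phi,\qquad
A'=\frac{(1+c^2)A-cP}{(1-c^2)\Lambda}.\label{Har}
\end{equation}
It fixes $\gamma$ and acts by $p_\pm\mapsto(p_\pm-c)/(1-cp_\pm)$, with $p_\pm$ complex when $f<0$. This is an isometry of the target metric $-16\,dp_+dp_-/(p_+-p_-)^2$, and its inverse has the parameter $-c$. The primed fields are smooth on $\Sigma$, since $\Lambda>0$. They satisfy the field equations where $f\neq0$, and so everywhere.

We claim that $V=(1+\phi)N'$ is at most $1$ on $\Omega$. For $\delta>0$ define
\[
X=(1-\phi)\,(V-1-\delta)_+\,D'V\ \text{ on }\Omega,\qquad X=0\ \text{ elsewhere},
\]
where $(\cdot)_+$ is the positive part. At each point of $\partial\Omega$, either $\phi=1$, or $\phi=-1$ and $V=0$. So $X$ is locally Lipschitz, whatever the regularity of $\partial\Omega$. By (\ref{Llow}), $V$ is bounded on $\Omega$ by a multiple of $N$. Since also $V\to1$ at infinity, (iii) shows that $X$ has compact support. The divergence of $X$ vanishes almost everywhere outside $\Omega$, so the Gauss theorem and (\ref{lapse}) give, in the metric $h'$,
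\begin{equation}
\int_{\Omega\cap\{V>1+\delta\}}\Big[(1-\phi)|D'V|^2+(V-1-\delta)\frac{|D'A'|^2}{N'}\Big]=0 .
\end{equation}
Both terms are non-negative. Hence $(V-1-\delta)_+$ is constant on $\Omega$, and the constant is zero. This proves the claim. Using also the symmetry $\phi\to-\phi$, we have
\begin{equation}
(1+|\phi|)N\le\Lambda\qquad\text{on }\Omega,\quad -1<c<1.\label{point}
\end{equation}
The terms of order $1/r$ in (\ref{point}) yield
\begin{equation}
(1+c^2)M\ge(1-c^2)|q_s|+2cQ.\label{lin}
\end{equation}
If $q_s\ne0$ we take
\begin{equation}
c=\frac Q{\QC+|q_s|},\qquad\text{so that}\qquad
\frac{1-c^2}{1+c^2}=\frac{|q_s|}{\QC},\quad\frac{2c}{1+c^2}=\frac Q{\QC}.\label{cbest}
\end{equation}
If $q_s=0$ we let $c\to1$. In both cases we reach the first result.

\medskip\noindent\textbf{Result 1.} \emph{The total Tolman and M\o ller energy of every static solution satisfies}
\begin{equation}
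E\ge\sqrt{q_s^2+q_e^2+q_m^2}.\label{bound}
\end{equation}

\section{Energy equal to the CSD charge}

We now suppose that $M=\QC$. We need the maximum principle at infinity in the following form. Let $Z\ge0$ satisfy $D\cdot(\mu DZ)\le0$ on $\Omega$, in the metric $h$ or $h'$, where $\mu>0$ and $\mu=1+O(r^{-1})$ in the sense of (ii). If $Z=O(r^{-2})$, then $Z\equiv0$. Otherwise $Z$ would be positive, and for large $r$ it would exceed a positive multiple of the subsolution $r^{-1}+r^{-3/2}$.

First let $q_s=0$. Then $Y_+=O(r^{-2})$, so $Y_+=0$ and $p_+=1$ on $\Omega$. By (\ref{Llow}), $\Lambda\to\sqrt f$ as $c\to1$. The inequality (\ref{point}) becomes $1+|\phi|\le\sqrt{1-\phi^2}$. Hence $\phi=0$ on $\Omega$, and $\Omega=\Sigma$. We have $N=1-A$, and $\gamma$ is flat by (\ref{ric}), so the solution is locally of Majumdar--Papapetrou form.

Now let $q_s\neq0$. We may take $q_s>0$, and we choose $c$ as in (\ref{cbest}). Then $1-V$ is a non-negative supersolution of order $r^{-2}$, and therefore $V=1$ on $\Omega$. Equation (\ref{lapse}) gives $A'=0$ on $\Omega$, and unique continuation gives $A'=0$ on $\Sigma$. The inverse of (\ref{Har}) then reads
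\begin{equation}
N=\frac{N'}H,\qquad h=H^2h',\qquad A=\frac{c(1-f')}{1-c^2f'},\qquad H=\frac{1-c^2f'}{1-c^2}.\label{inv}
\end{equation}

Since $V=1$ on $\overline\Omega$, we have $\phi=1$ on $\partial\Omega$. Also, $N=\Lambda/(1+\phi)$ has a positive lower bound on $\Omega$, so $\overline\Omega\setminus\Sigma_\infty$ is compact. The boundary $\partial\Omega$ is not empty, for otherwise the maximum principle would give $\phi=0$.

Let $\Sigma_+$ be the component of $\{\phi>-1\}$ containing $\overline\Omega$. On it we put
\begin{equation}
w=\frac{1-\phi}{1+\phi},\qquad k=(1+\phi)^2h',\qquad\text{so that}\quad f'=wV^2,\quad\gamma=w^2V^2k.\label{wk}
\end{equation}
For $A'=0$ and $w\ne0$, the field equations say that $U_1=\ln V$ and $U_2=\ln|w|$ satisfy
\begin{equation}
\Delta_\gamma U_1=\Delta_\gamma U_2=0,\qquad \Ric(\gamma)=dU_1^2+dU_2^2+(dU_1+dU_2)^2.\label{neutral}
\end{equation}
In terms of $k$ and its derivative $\nabla$, they are
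\begin{equation}
\nabla\cdot(w\nabla V)=\nabla\cdot(V\nabla w)=0,\qquad
\nabla\nabla w=w\big(\Ric(k)-V^{-1}\nabla\nabla V\big).\label{keq}
\end{equation}
These are the Kaluza--Klein equations which express the Ricci flatness of
\begin{equation}
ds_5^2=V^2d\tau^2+w^2d\sigma^2+k .\label{five}
\end{equation}
By continuity, (\ref{keq}) holds on all of $\Sigma_+$. Along each geodesic of $k$, the last equation is a linear ordinary differential equation for $w$. Since $w\not\equiv0$, the quantities $w$ and $dw$ cannot vanish at the same point. Thus $\partial\Omega$ is a smooth, compact, totally geodesic surface.

On $\Omega$ we have $V=1$, so $(k,w)$ is a static vacuum solution with $w=1-2q_s/r+O(r^{-2})$. As in \cite{TSI}, we can now use the theorem of Bunting and Masood-ul-Alam \cite{BM}. It states that an asymptotically flat static vacuum solution, compact apart from its end and bounded by one or more non-degenerate horizons, is the Schwarzschild exterior. Hence, with an isotropic radius $\bar r\ge q_s$,
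\begin{equation}
k=\Big(1+\frac{q_s}{\bar r}\Big)^4\big[d\bar r^2+\bar r^2(d\theta^2+\sin^2\theta\,d\varphi^2)\big],\qquad
w=\frac{\bar r-q_s}{\bar r+q_s},\qquad V=1.\label{Schw}
\end{equation}
Wherever (\ref{Schw}) holds, (\ref{cbest}) and (\ref{inv}) give $H=(\bar r+M)/(\bar r+q_s)$ and
\begin{equation}
N=\frac{\bar r}{\bar r+M},\qquad h_{\alpha\beta}=\Big(1+\frac M{\bar r}\Big)^2\delta_{\alpha\beta},\qquad
\phi=\frac{q_s}{\bar r},\qquad A=\frac Q{\bar r+M}.\label{iso}
\end{equation}
This is the CSD solution with $r=\bar r+M$.

It remains to cross the sphere $\partial\Omega$. We use Gaussian coordinates $(s,\theta,\varphi)$ for $k$, with $s<0$ on the inner side. The fields $k,V,w$ are smooth, so they agree with (\ref{Schw}) to infinite order at $s=0$. We give $\sigma$ the period $16\pi q_s$ and regard $(|s|,\sigma/8q_s)$, for $s\le0$, as polar coordinates. Then (\ref{five}) differs from the product of a line and the Euclidean Schwarzschild metric by terms which vanish to infinite order on the axis $s=0$. It is therefore smooth and Ricci flat, the axis included.

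A Riemannian Einstein metric is analytic in harmonic coordinates \cite{DK}. Along each inward normal geodesic, the functions $V^2$, $w^2$ and the angular components of $k$ are scalar products of Jacobi fields of (\ref{five}). So they are analytic in $s$, up to and including $s=0$. It follows that they agree with (\ref{Schw}) for as long as the geodesic exists in $\{\phi>1\}$. On a bounded interval of $s$, (\ref{iso}) shows that $N$ stays away from zero and that $\phi$ increases inward. By (iii), the geodesic can be continued to all $s<0$.

The normal exponential map is thus a local isometry from the complete metric (\ref{Schw}), with $0<\bar r<\infty$, into $(\Sigma_+,k)$. Such a map is a covering. It has one sheet, because only $\bar r>q_s$ is mapped into $\Omega$, and this part is mapped bijectively. Finally, $\phi>0$ on $\Sigma_+$, so $\Sigma_+$ has no boundary in $\Sigma$ and equals $\Sigma$.

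\medskip\noindent\textbf{Result 2.} \emph{A static solution with $\phi\not\equiv0$ has $E=\QC$ if and only if it is the whole exterior $r>\QC$ of a CSD black hole.}

\section{Energy of a single black hole}

We next consider a static solution with $\phi\not\equiv0$ for which $\Sigma$ is the union of $\Sigma_\infty$, a compact set, and a neighborhood of one horizon. The section $S$ of the horizon is a closed connected surface of any genus. We allow two types of horizon.
\begin{itemize}
\item[(a)] \emph{Degenerate.} The neighborhood is a cylinder $\{s\ge0\}\times S$ on which $h$ is uniformly equivalent to a product metric and $|D\ln N|$ is bounded. Nothing is assumed about $\phi$ or $A$.
\item[(b)] \emph{Non-degenerate.} The fields $h$, $N$, $A$ extend smoothly to a boundary $S$ on which $N=0$, $dN\ne0$ and $A$ is constant. The product $N\phi$ extends continuously to $S$.
\end{itemize}
Type (a) includes every smooth Killing horizon with section $S$ on which $N^2$ has a zero of exactly second order. Indeed, Gaussian null coordinates give $N^2=u^2n$ and $h=h_S+(du/u+\vartheta)^2/n$, with $n>0$, $h_S$ and $\vartheta$ smooth at $u=0$, and we take $s=-\ln u$. In both types $\phi$ is allowed to diverge.

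Results 1 and 2 imply $M>Q$, because $M=Q$ would give $q_s=0$ and $\phi\equiv0$. Therefore $Y_+$, $Y_-$ and $P=(Y_++Y_-)/2$ are positive. We first show that $Y_+$ and $Y_-$ are proportional, and that $P$ tends at the horizon to its supremum, which may be infinite.

For type (a), $L$ is uniformly elliptic on each slab $[s-1,s+1]\times S$ after multiplication by a constant, with bounds independent of $s$. The Harnack inequality \cite{GT} gives a constant $C$ such that $\max Z\le C\min Z$ on every section $s\ge1$, for every positive solution of $LZ=0$.

Put $\lambda=\inf(Y_+/Y_-)$ and $Z=Y_+-\lambda Y_-\ge0$. If $Z\not\equiv0$, then $Z>0$, and $Z/Y_-$ varies by at most a factor $C^2$ on each section. Both $Z$ and $Y_-$ vanish at infinity. By the maximum principle, the values of $Z/Y_-$ outside a section lie between its extreme values on that section. Hence $\inf(Z/Y_-)>0$, contrary to the definition of $\lambda$. So $Y_+=\lambda Y_-$.

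The maximum of $P$ on a section increases to $\sup P$ as $s\to\infty$. Uniform convergence follows from the Harnack inequality, applied to $\sup P-P$ if the supremum is finite and to $P$ otherwise.

For type (b), we show that $N\phi=0$ on $S$. Suppose that it is not zero at some point, and take Gaussian coordinates $(s,y^1,y^2)$ centered and orthonormal there. As $\epsilon\to0$, the functions $\epsilon\phi(\epsilon s,\epsilon y)$ converge locally uniformly in $s>0$ to a non-zero multiple of $1/s$. By (\ref{mat}), the limit solves $\partial_s(s\,\partial_s\phi)+s\Delta_y\phi=0$ in the sense of distributions. The function $1/s$ does not solve this equation. Thus $f\to0$ at $S$, and $Y_\pm$ and $P$ have constant boundary values. Both assertions now follow from the maximum principle.

For either type, the behavior at infinity fixes the ratio of $Y_+$ and $Y_-$, and we get $A=QP/2M$. We choose $c\in[0,1)$ with $2c/(1+c^2)=Q/M$, and put $K=P/(1+c^2)$. Then
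\begin{equation}
A=cK,\qquad A'=0,\qquad\Lambda=1-c^2K>0,\qquad f=(1-K)\Lambda .
\end{equation}
So $1-\phi^2$ has the sign of $1-K$. The function $K$ does not attain its supremum in $\Sigma$, and tends to it at the horizon.

Suppose that $\sup K\le1$. Then $\phi^2<1$ on $\Sigma$. Let $\eta$ be a cutoff function which is zero near the horizon and one away from it. Multiplying the scalar equation by $\eta^2\phi$ and integrating, we find
\begin{equation}
\int\eta^2N|D\phi|^2\le4\int N|D\eta|^2 .\label{cut}
\end{equation}
For type (a) we let $\eta$ vary linearly across $[s,s+1]$, with $s\to\infty$. For type (b) we let it be linear in $\ln s$ for $\epsilon^2\le s\le\epsilon$, with $\epsilon\to0$. In both cases the right side of (\ref{cut}) tends to zero. This gives $\phi\equiv0$, which was excluded.

Hence $\sup K>1$, and $\phi^2>1$ near the horizon. Since $S$ is connected, we may assume that $\phi>1$ there. The maximum principle then gives $\phi>0$ on $\Sigma$. Thus $\phi=1$ on $\partial\Omega$, and $\overline\Omega\setminus\Sigma_\infty$ is compact.

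The field $(1-\phi)(V-1)D'V$ on $\Omega$, extended by zero, is Lipschitz and of order $r^{-3}$. By (\ref{lapse}) with $A'=0$, its divergence on $\Omega$ is $(1-\phi)|D'V|^2$. The Gauss theorem gives $V=1$ on $\Omega$, and the terms of order $1/r$ give
\begin{equation}
(1+c^2)M=(1-c^2)q_s+2cQ\le(1+c^2)\QC .
\end{equation}
We combine this with Results 1 and 2.

\medskip\noindent\textbf{Result 3.} \emph{A static solution with $\phi\not\equiv0$ and a single horizon of type (a) or (b) has $E=\QC$ and is a CSD black hole. In particular, type (b) does not occur.}

\medskip
For all these black holes, the energy distributions are therefore those of \cite{Rad}: $\QC(1-\QC/2r)$ in the Tolman prescription and $\QC(1-\QC/r)$ in the M\o ller prescription.

\section{Energy of two black holes in equilibrium}

We finally construct solutions with $E>\QC$. The starting point is the five-dimensional vacuum solution of Emparan and Reall \cite{ER}, which describes a black hole on a Kaluza--Klein bubble. We derive it in the form that we need.

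For $\gamma=e^{2\nu}(d\rho^2+dz^2)+\rho^2d\varphi^2$, the Ricci tensor is linear in $\nu$, and the axisymmetric Laplace equation does not contain $\nu$. Let $a,b>0$, and let $R_1,R_2,R_3$ be the Euclidean distances to the points $z=-a,\,0,\,b$ of the axis. The segment between two of these points, of length $\ell_{ij}$, defines a Schwarzschild solution
\[
e^{2U_{ij}}=\frac{R_i+R_j-\ell_{ij}}{R_i+R_j+\ell_{ij}},\qquad
e^{2\nu_{ij}}=\frac{(R_i+R_j)^2-\ell_{ij}^2}{4R_iR_j}.
\]
Here $U_{ij}$ is harmonic, and $\nu=\nu_{ij}$ gives $\Ric(\gamma)=2\,dU_{ij}^2$. Since $U_{12}+U_{23}=U_{13}$, the equations (\ref{neutral}) are solved by
\begin{equation}
U_1=U_{12},\qquad U_2=U_{23},\qquad\nu=\tfrac12(\nu_{12}+\nu_{23}+\nu_{13}).\label{Weyl}
\end{equation}

We put $G(x)=x(1+ax)(1-bx)$ and pass to coordinates of C-metric type, $0\le x\le1/b$ and $-1/a\le y\le0$, by
\[
z+i\rho=\frac{\big(\sqrt{G(x)}+i\sqrt{-G(y)}\,\big)^2}{(x-y)^2}+ab(x+y)-a+b .
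\]
Substitution gives
\begin{gather*}
R_1=\frac{1+a(x+y)-abxy}{x-y},\quad R_2=\frac{1+abxy}{x-y},\quad R_3=\frac{1-b(x+y)-abxy}{x-y},\\
d\rho^2+dz^2=R_1R_2R_3\Big(\frac{dx^2}{G(x)}-\frac{dy^2}{G(y)}\Big),\qquad
e^{2\nu}=\frac{(1+ax)(1+ay)(1-bx)(1-by)}{(x-y)^3R_1R_2R_3}.
\end{gather*}
We now write $bx=1-\xi^2$. From (\ref{wk}) and (\ref{Weyl}) we obtain
\begin{gather}
V^2=\frac{1+ay}{1+ax},\qquad w=\frac\xi{\sqrt{1-by}},\label{Vw}\\
k=\frac{(1+ax)^2(1-by)^2}{(x-y)^3}\Big[\frac{4\,d\xi^2}{b^2x(1+ax)}-\frac{dy^2}{G(y)}-\frac{4xy}{x-y}\,d\varphi^2\Big].\label{kxy}
\end{gather}

The five-dimensional space closes off at $\xi=0$, but the four-dimensional one does not. The equations (\ref{keq}) are invariant under $w\to-w$, which is Bekenstein's map $\phi\to1/\phi$ \cite{Bek}. We therefore let $\xi$ range over $[-1,1]$. Continuations of this kind were studied for spherical solutions in \cite{Bro}. Adding charge by (\ref{inv}), with $0\le c<1$, we arrive at
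\begin{equation}
\begin{gathered}
ds^2=\frac{(1+w)^2}4\Big(-\frac{V^2}{H^2}\,dt^2+H^2k\Big),\qquad H=\frac{1-c^2wV^2}{1-c^2}\ge1,\\
\phi=\frac{1-w}{1+w},\qquad A=\frac{c\,(1-wV^2)}{1-c^2wV^2}.
\end{gathered}\label{pair}
\end{equation}
The manifold $\Sigma$ is given by $-1\le\xi\le1$ and $-1/a<y\le0$, without the corners $(\xi,y)=(\pm1,0)$. On it $w>-1$. The fields are analytic across $\xi=0$, where $\phi=1$, so (\ref{Ein}) holds there by continuity. We examine the edges and the two omitted corners in turn.

\emph{The axis.} The circles of $\varphi$ shrink at $x=0$ (that is, $\xi=\pm1$) and at $y=0$. Put $x=s^2$ or $y=-s^2$, respectively. The $(s,\varphi)$ part of the bracket in (\ref{kxy}) becomes $4[(1+O(s^2))ds^2+s^2(1+O(s^2))d\varphi^2]$, and all coefficients and matter fields are analytic in $s^2$. With the period $2\pi$ for $\varphi$, all three parts of the axis are regular. There is no strut.

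\emph{Infinity.} Near either corner we use $\rho=r\sin\theta$, $z=r\cos\theta$ and $u=1/r$. By (\ref{Weyl}), the functions $V$, $|w|$ and $\nu$ are analytic in $(u,\cos\theta)$ at $u=0$, with
\begin{equation}
V^2=1-au+O(u^2),\qquad|w|=1-\tfrac12bu+O(u^2),\qquad\nu=O(u^2\sin^2\theta).\label{exp}
\end{equation}
At the corner $(1,0)$ we have $w\to1$. This is an asymptotically flat end, and
\begin{equation}
q_s=\frac b4,\qquad M=\frac{1+c^2}{1-c^2}M_0,\qquad Q=\frac{2c}{1-c^2}M_0,\qquad M_0=\frac a2+\frac b4.\label{charges}
\end{equation}

\emph{The degenerate horizon.} At the corner $(-1,0)$ we have $w\to-1$. By (\ref{exp}), the functions $B=(1+w)V/(2uH)$ and $W=H^2/(|w|V^2)$ are analytic and positive at $u=0$. Moreover, $W=W_0+W_1u+O(u^2)$ with constant $W_0$ and $W_1$. With $v=t-W_0r-W_1\ln r$, the line element becomes
\begin{equation}
\begin{split}
ds^2=B^2\Big[&-u^2dv^2+2(W_0+W_1u)\,dv\,du+\frac{W^2e^{2\nu}-(W_0+W_1u)^2}{u^2}\,du^2\\
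&+W^2\big(e^{2\nu}d\theta^2+\sin^2\theta\,d\varphi^2\big)\Big].
\end{split}
\end{equation}
This is an analytic Lorentzian metric across $u=0$. The field $F=dA\wedge dt$ is also analytic there, because $\partial_\theta A=O(u^2)$. So $u=0$ is a degenerate Killing horizon with spherical sections. The scalar field has a simple pole on it, exactly as for the CSD black hole.

\emph{The non-degenerate horizon.} Near $y=-1/a$ we put $1+ay=s^2$. Then $N/s$, $h_{ss}$ and the other fields are analytic in $s^2$. At $s=0$ we have $k_{ss}=4a(a+b)/(1+ax)$, $H=1/(1-c^2)$ and $A=c$, so that
\begin{equation}
\kappa=|DN|\big|_{s=0}=\frac{(1-c^2)^2}{2\sqrt{a(a+b)}}
\end{equation}
is constant. Hence the metric, $F$ and $\phi$ are analytic in the Kruskal coordinates $se^{\pm\kappa t}$. This is a second horizon with spherical sections, and its surface gravity is $\kappa$. Since $N$ tends to zero at both horizons, the solution satisfies (i)--(iii).

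On the second horizon, $w=\xi\sqrt{a/(a+b)}$ and $1+ax=(a+b)(1-w^2)/b$. The area element is $H^2ab\,(1-w)^{-2}d\xi\,d\varphi$, and the area is $\mathcal A=4\pi H^2a(a+b)$. By (\ref{super}), the M\o ller energy within this horizon is
\begin{equation}
E_H=\frac{\kappa\mathcal A}{4\pi}=\frac12\sqrt{a(a+b)} .
\end{equation}
From (\ref{charges}) we have $M^2-Q^2-q_s^2=M_0^2-b^2/16=E_H^2$.

Conversely, let $q_s\ne0$, $q_e$, $q_m$ and $M>\QC$ be given. We take
\[
M_0=\sqrt{M^2-Q^2},\qquad a=2(M_0-|q_s|),\qquad b=4|q_s|,\qquad c=Q/(M+M_0).
\]
A duality rotation and a choice of the sign of $\phi$ then produce the given charges.

\medskip\noindent\textbf{Result 4.} \emph{For all charges with $q_s\ne0$ and every $E>\QC$, there is a static solution (\ref{pair}) with these charges and total energy $E$. It has one degenerate and one non-degenerate horizon, and its metric is analytic on and outside both. In the Tolman and M\o ller prescriptions its total energy is}
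\begin{equation}
E=\sqrt{q_s^2+q_e^2+q_m^2+E_H^2},\label{final}
\end{equation}
\emph{where $E_H=\kappa\mathcal A/4\pi$ is the M\o ller energy within the non-degenerate horizon.}

\section{Discussion}

The equality $E=\QC$ was obtained in \cite{Rad} for one family of spherical solutions. We have shown that it is the case of equality in a bound which holds for all static solutions. For given charges with $q_s\neq0$, the possible total energies are exactly the numbers $E\ge\QC$, and the CSD black hole is the only solution of least energy. The bound needs no condition on the matter fields at the horizons, and it allows the regions with $\phi^2\ge1$ that are excluded in \cite{Tod}.

Results 2 and 3 extend the uniqueness theorems of \cite{TSI,STIS} to electric and magnetic charges and to the whole region outside the horizon. For a single black hole, the two conditions imposed in \cite{TSI} are derived here instead of being assumed.

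The uniqueness suggested by Zannias \cite{Zan} thus holds for one horizon of type (a) or (b), but it fails for two horizons. For $c=0$, (\ref{pair}) is a neutral counterexample, in which the surface $\phi=1$ meets the non-degenerate horizon. Neutral pairs balanced by a minimally coupled, self-interacting scalar field were found numerically in \cite{HR}. To our knowledge, (\ref{pair}) is the first asymptotically flat balanced pair with conformal scalar hair. Its local form comes from \cite{ER}. The new points are the continuation to $\xi<0$, the regular horizon found there, and the formula (\ref{final}).

Our results concern static solutions only, and say nothing about rotation or stability. Result 3 does not cover horizons outside the types (a) and (b), such as a non-degenerate horizon to which $N\phi$ has no continuous extension, although Results 1 and 2 do apply to them. As for the CSD solution, the field equations are imposed only where $\phi$ is finite. The difficulty of interpreting them on a horizon where $\phi$ diverges is discussed in \cite{SZ}.

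\end{document}
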